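\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SLt}{\widetilde{SL}(2,\RR)}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{Tr}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Critical compatible metrics: a short proof]{A short proof of the classification of critical compatible metrics on contact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37D20, 53C15, 53C25, 53D10}

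\begin{abstract}
We give an elementary proof of a theorem of Mitsumatsu, Peralta-Salas and Slobodeanu, found independently by Hozoori: a closed contact $3$-manifold carries a critical metric for the Chern-Hamilton energy exactly when it is Sasakian or its Reeb flow is an algebraic Anosov flow modeled on $\SLt$, and critical metrics have torsion of constant norm and minimize the energy. The Euler-Lagrange equation says that the torsion, viewed as an endomorphism, is invariant under the Reeb flow. A Bochner-type identity then gives both the constancy of its norm and the bracket relations of $\mathfrak{sl}(2,\RR)$. No connection and no theorem of hyperbolic dynamics is needed.
\end{abstract}

\maketitle

\section{Introduction}

A contact form singles out an infinite-dimensional family of Riemannian metrics, and one would like to know whether this family has a best member. Chern and Hamilton~\cite{ch} turned this question into a variational problem; see~\cite[Chapter 10]{blair} for its history. Throughout, $M$ is a closed connected $3$-manifold, $\alpha$ is a contact form, $M$ is oriented by $\alpha\wedge d\alpha$, and all objects are $C^\infty$. We write $\zeta=\ker\alpha$, and $R$ is the Reeb field, determined by $\alpha(R)=1$ and $i_Rd\alpha=0$.

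\begin{definition}[\cite{ch,ekm}]
A metric $g$ is \emph{compatible} with $\alpha$ if $|\alpha|_g=1$ and $\ast d\alpha=\theta\alpha$ for a constant $\theta>0$. It is \emph{Sasakian} if, in addition, its \emph{torsion} $\cL_Rg$ vanishes.
\end{definition}

For fixed $\theta$, the \emph{Chern-Hamilton energy} of a compatible metric is
\[
E(g)=\int_M|\cL_Rg|_g^2\,\vol_g\,,
\]
and $g$ is \emph{critical} if $E$ is stationary at $g$ along every smooth curve of compatible metrics.

The Euler-Lagrange equation of $E$ is due to Tanno~\cite{tan}, and its second variation to Deng~\cite{deng}. Rukimbira~\cite{ruk} proved the conjecture of Chern and Hamilton that critical metrics exist when the Reeb orbits form a Seifert fibration. Perrone~\cite{perr} discovered that a critical metric with nowhere vanishing torsion forces the Reeb flow to be conformally Anosov. The generalized Chern-Hamilton conjecture~\cite{hozo}, which predicted a minimizer for every contact structure, was disproved by the following theorem of Mitsumatsu, Peralta-Salas and Slobodeanu~\cite{mps}. Hozoori~\cite{hozo2} obtained an equivalent classification independently. The terms in the second item are defined in Section~\ref{S.proof}.

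\begin{theorem}\label{T.main}
A closed contact $3$-manifold $(M,\alpha)$ has a critical compatible metric if and only if one of the following holds:
\begin{itemize}
\item It has a Sasakian metric.
\item Its Reeb flow is Anosov and is supported by a calibrated bi-contact structure. This happens if and only if the Reeb flow is $C^\infty$-conjugate to an algebraic Anosov flow modeled on $\SLt$, and then $M$ is diffeomorphic to a compact quotient of $\SLt$.
\end{itemize}
For every critical metric $g$, the function $|\cL_Rg|_g$ is constant, zero in the first case and positive in the second, and $g$ is a global minimizer of $E$.
\end{theorem}

The purpose of this article is to give a shorter proof. The main difficulty in the theorem is the constancy of $|\cL_Rg|_g$. In~\cite{mps} it is obtained from Perrone's bi-contact structure through three dynamical facts: a flow supported by a bi-contact structure is conformally Anosov~\cite{mitsu}, it is Anosov if it also preserves a volume, and it then has no non-constant first integrals. Zeros of the torsion require a separate argument, with Sard's theorem and a version of this theory on a domain bounded by invariant tori. The proof in~\cite{hozo2} also adds dynamical arguments to Perrone's analysis, and it appeals to rigidity theorems for Anosov flows and to Deng's theorem. The cosymplectic analogue~\cite{dgmp} relies on a rigidity theorem of Ghys.

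We replace all of this by one identity. Write $\cL_Rg=2g(A\,\cdot,\cdot)$. The metric is critical exactly when $\cL_RA=0$, and in that case every vector field or $1$-form $X$ with $\cL_RX=0$ satisfies
\[
R\big(R|X|^2\big)=4|AX|^2\,.
\]
The left side has integral zero, so $AX=0$. Applied to $d\tr A^2$, this shows that the torsion has constant norm, with no special treatment of its zeros. Applied to the bracket of the two eigenfields of $A$, it produces the Lie algebra $\mathfrak{sl}(2,\RR)$. Minimality follows from a bound on a Rayleigh quotient. Beyond calculus on manifolds, we use only the integration of a Lie algebra of vector fields to a group action.

\begin{remark}
Several ingredients are known. The equation $\cL_RA=0$ is Tanno's equation in another form (Remark~\ref{R.tanno}), and integrating a second derivative of a squared norm is Bochner's device~\cite{boch}. The invariance of $|\cL_Rg|_g$ under the flow and the relations~\eqref{frame} below go back to Perrone~\cite{perr}. Using the flow to kill the transverse part of the bracket is an idea of Green~\cite{green}, also employed in~\cite{mps}. The inequality of Section~\ref{SS.min} amounts to keeping one of the two squares in the exact formulas for the energy in~\cite{mps,hozo2}; our point there is that those formulas need not be computed.
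\end{remark}

Section~\ref{S.prelim} derives the Euler-Lagrange equation and the identity above. Theorem~\ref{T.main} is proved in Section~\ref{S.proof}. Section~\ref{S.appli} observes that the same argument treats contact and cosymplectic manifolds together.

\section{Preliminary results}\label{S.prelim}

We take $\theta=2$ and put $\Omega:=\frac12\alpha\wedge d\alpha$. Since $\ast\alpha=i_{\alpha^\sharp}\vol_g$, a metric is compatible if and only if
\begin{equation}\label{compat}
g(R,\cdot)=\alpha\qquad\text{and}\qquad\vol_g=\Omega\,.
\end{equation}
Other values of $\theta$ are reached by multiplying $g|_\zeta$ by a constant. This leaves $|\cL_Rg|_g$ unchanged and multiplies $E$ by a constant, so there is no loss of generality.

A dot denotes the Lie derivative $\cL_R$, and a tensor $T$ is \emph{invariant} if $\dot T=0$. The forms $\alpha$ and $\Omega$ are invariant. Hence, by Stokes' theorem,
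\begin{equation}\label{stokes}
\int_MR(f)\,\Omega=0\qquad\text{for all }f\in C^\infty(M)\,.
\end{equation}

We regard a compatible metric $g$ as a bundle map $TM\to T^*M$ and define the endomorphism $A$ of $TM$ by
\[
\dot g=2gA\,.
\]
Call an endomorphism $B$ \emph{admissible} if it is $g$-symmetric, $BR=0$ and $\tr B=0$. Applying $\cL_R$ to~\eqref{compat} shows that $A$ is admissible. Thus $A$ preserves $\zeta=R^\perp$, where its eigenvalues are $\pm\lambda$ with $\lambda\geq0$. The function $\lambda^2=\frac12\tr A^2$ is smooth, and
\begin{equation}\label{energy}
|\cL_Rg|_g^2=4\tr A^2=8\lambda^2\,,\qquad E(g)=8\int_M\lambda^2\,\Omega\,.
\end{equation}

\begin{lemma}\label{L.EL}
A compatible metric is critical if and only if $\dot A=0$.
\end{lemma}

\begin{proof}
By~\eqref{compat}, the velocity at $g$ of a curve of compatible metrics is $\delta g=gB$ with $B$ admissible. Every admissible $B$ occurs, for the curve $s\mapsto ge^{sB}$. Varying $2A=g^{-1}\dot g$ gives
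\[
2\,\delta A=-Bg^{-1}\dot g+g^{-1}(\dot gB+g\dot B)=\dot B+2(AB-BA)\,.
\]
As $\tr\big(A(AB-BA)\big)=0$, Equations~\eqref{energy} and~\eqref{stokes} yield
\[
\delta E=8\int_M\tr(A\,\delta A)\,\Omega=4\int_M\tr(A\dot B)\,\Omega=-4\int_M\tr(\dot AB)\,\Omega\,.
\]
So $g$ is critical if $\dot A=0$. For the converse, note that $\dot A$ is admissible: it kills $R$ and is traceless because $A$ has these properties, and it is symmetric because
\begin{equation}\label{ddg}
\ddot g=2g\dot A+4gA^2\,.
\end{equation}
The choice $B=\dot A$ gives $\delta E=-4\int_M|\dot A|^2\,\Omega$, which vanishes only if $\dot A=0$.
\end{proof}

\begin{remark}\label{R.tanno}
In the customary notation~\cite{blair}, $A=h\phi$ and $\dot A=(\nabla_Rh-2h\phi)\phi$, so Lemma~\ref{L.EL} is Tanno's criterion $\nabla_Rh=2h\phi$. We shall not use this.
\end{remark}

The next lemma is the heart of the proof.

\begin{lemma}\label{L.key}
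Let $g$ be critical. Then $AX=0$ for every invariant vector field $X$ on $M$, and $\beta\circ A=0$ for every invariant $1$-form $\beta$ on $M$.
\end{lemma}

\begin{proof}
Since $\dot A=0$, we have $\ddot g=4gA^2$ by~\eqref{ddg}. Likewise $\cL_Rg^{-1}=-2Ag^{-1}$ gives $\cL_R\cL_Rg^{-1}=4A^2g^{-1}$. As $X$ and $\beta$ are invariant and $A$ is symmetric,
\[
R\big(R|X|^2\big)=4|AX|^2\,,\qquad R\big(R|\beta|^2\big)=4|\beta\circ A|^2\,.
\]
The left sides have integral zero by~\eqref{stokes}, so the right sides vanish identically.
\end{proof}

\begin{corollary}\label{C.const}
If $g$ is critical, then $\lambda$ is constant. If moreover $\lambda>0$, then invariant functions are constant, invariant vector fields are constant multiples of $R$, and invariant $1$-forms are constant multiples of $\alpha$.
\end{corollary}

\begin{proof}
If $R(f)=0$, then $df$ is invariant, so $df\circ A=0$. Since $A^2=\lambda^2I$ on $\zeta$ and $df(R)=0$, it follows that $\lambda^2\,df=0$. This applies to $f=\lambda^2=\frac12\tr A^2$, which is invariant because $A$ is. Hence $d(\lambda^4)=0$ and $\lambda$ is constant.

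If $\lambda>0$, the equation $\lambda^2\,df=0$ shows that every invariant $f$ is constant. Also $A$ has kernel $\RR R$ and image $\zeta$, so Lemma~\ref{L.key} gives $X=\alpha(X)R$ and $\beta=\beta(R)\alpha$ for invariant $X$ and $\beta$. The coefficients are invariant, hence constant.
\end{proof}

\section{Proof of Theorem~\ref{T.main}}\label{S.proof}

We first fix the terminology. The necessity of the conditions is then proved in Section~\ref{SS.dir}, their sufficiency in Section~\ref{SS.conv}, and minimality in Section~\ref{SS.min}.

A flow is \emph{Anosov} if $TM$ is the direct sum of the flow direction and two invariant line fields, which are uniformly exponentially contracted in forward and in backward time, respectively. Let $G=\SLt$. For a constant $\lambda>0$, the left-invariant fields on $G$ given by
\[
R_0=\frac\lambda2\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
S=\sqrt\lambda\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
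U=\sqrt\lambda\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
satisfy
\begin{equation}\label{sl2}
[R_0,U]=-\lambda U\,,\qquad[R_0,S]=\lambda S\,,\qquad[S,U]=2R_0\,.
\end{equation}
They descend to $\Gamma\backslash G$ for each cocompact discrete subgroup $\Gamma\subset G$. As in~\cite{mps}, algebraic flows are understood up to finite covering: the Reeb flow is \emph{$C^\infty$-conjugate to an algebraic Anosov flow modeled on $G$} if, for some $\lambda$ and $\Gamma$, there is a smooth finite covering $\Gamma\backslash G\to M$ carrying $R_0$ to $R$. We shall see that degree at most two always suffices.

\begin{definition}[\cite{mps}]
The Reeb flow is \emph{supported by a calibrated bi-contact structure} if there are plane fields $\zeta_1,\zeta_2$ containing $R$ which, near each point, have defining $1$-forms $\eta_1,\eta_2$ with
\begin{equation}\label{cali}
\eta_1\wedge d\eta_1=-\eta_2\wedge d\eta_2=\varkappa\,\Omega\,,\qquad
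\eta_1\wedge d\eta_2=\eta_2\wedge d\eta_1=0\,,\qquad
\alpha\wedge\eta_1\wedge\eta_2=\Omega
\end{equation}
for a constant $\varkappa>0$.
\end{definition}

It is convenient to restate this in terms of vector fields. A \emph{hyperbolic frame} of rate $\lambda$, where $\lambda>0$ is a constant, is a family of local frames $(e_u,e_s)$ of $\zeta$ which cover $M$, agree on overlaps up to a common sign, and satisfy
\begin{equation}\label{frame}
[R,e_u]=-\lambda e_u\,,\qquad[R,e_s]=\lambda e_s\,,\qquad d\alpha(e_u,e_s)=2\,.
\end{equation}
In terms of the coframe $(\alpha,\eta_u,\eta_s)$ dual to $(R,e_u,e_s)$, these equations read
\begin{equation}\label{coframe}
\dot\eta_u=\lambda\eta_u\,,\qquad\dot\eta_s=-\lambda\eta_s\,,\qquad\alpha\wedge\eta_u\wedge\eta_s=\Omega\,.
\end{equation}

\begin{lemma}\label{L.frame}
The Reeb flow is supported by a calibrated bi-contact structure if and only if there is a hyperbolic frame. In that case the flow is Anosov.
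\end{lemma}

\begin{proof}
Let $\eta_1,\eta_2$ be local $1$-forms that vanish on $R$ and satisfy $\alpha\wedge\eta_1\wedge\eta_2=\Omega$. A $3$-form is determined by its contraction with $R$, and
\[
i_R(\eta_i\wedge d\eta_j)=-\eta_i\wedge\dot\eta_j\,,\qquad i_R\Omega=\eta_1\wedge\eta_2\,,\qquad\dot\eta_j(R)=0\,.
\]
So the remaining equations in~\eqref{cali} say that $\dot\eta_1=-\varkappa\eta_2$ and $\dot\eta_2=-\varkappa\eta_1$. The substitution $\eta_u=(\eta_1-\eta_2)/\sqrt2$, $\eta_s=(\eta_1+\eta_2)/\sqrt2$ therefore turns~\eqref{cali} into~\eqref{coframe} with $\lambda=\varkappa$, and conversely.

The sign ambiguities also match. A pair $\pm(\eta_1,\eta_2)$ has well-defined kernels. Conversely, if $(\eta_1,\eta_2)$ and $(f_1\eta_1,f_2\eta_2)$ both solve~\eqref{cali}, then $f_1^2=f_2^2$ and $f_1f_2=1$, so $f_1=f_2=\pm1$ and the two constants $\varkappa$ agree.

Finally, by~\eqref{frame} the Reeb flow $\varphi_t$ satisfies $d\varphi_t(e_u)=\pm e^{\lambda t}e_u$ and $d\varphi_t(e_s)=\pm e^{-\lambda t}e_s$, so it is Anosov.
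\end{proof}

\subsection{Necessity of the conditions}\label{SS.dir}

Let $g$ be critical. By Corollary~\ref{C.const} and~\eqref{energy}, $\lambda$ and $|\cL_Rg|_g$ are constant. If $\lambda=0$, then $g$ is Sasakian. Suppose that $\lambda>0$.

Choose local unit fields with $Ae_u=\lambda e_u$ and $Ae_s=-\lambda e_s$. They form an orthonormal frame of $\zeta$, so $d\alpha(e_u,e_s)=\pm2$ by~\eqref{compat}. Requiring the value $2$ determines the pair up to a common sign. Since $A$ is invariant and $\lambda$ is constant, $\dot e_u=[R,e_u]$ satisfies $A\dot e_u=\lambda\dot e_u$, so it is a multiple of $e_u$. From
\[
0=R\big(g(e_u,e_u)\big)=2\lambda+2g(\dot e_u,e_u)
\]
we get $[R,e_u]=-\lambda e_u$. In the same way $[R,e_s]=\lambda e_s$. Thus $(e_u,e_s)$ is a hyperbolic frame. By Lemma~\ref{L.frame}, the Reeb flow is Anosov and is supported by a calibrated bi-contact structure.

The bracket $[e_s,e_u]$ does not depend on the common sign, so it is a vector field on all of $M$. It is invariant by the Jacobi identity:
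\[
[R,[e_s,e_u]]=[\lambda e_s,e_u]+[e_s,-\lambda e_u]=0\,.
\]
By Corollary~\ref{C.const} it is a multiple of $R$, and $\alpha([e_s,e_u])=d\alpha(e_u,e_s)=2$. Hence
\[
[e_s,e_u]=2R\,,
\]
and $(R,e_u,e_s)$ satisfies the same relations~\eqref{sl2} as $(R_0,U,S)$.

The frame is globally defined on a connected cover $\widehat M\to M$ of degree at most two. We now use the Lie-Palais theorem~\cite{palais}: a homomorphism from the Lie algebra of a simply connected Lie group to the vector fields of a closed manifold is induced by a smooth right action of the group. So $G$ acts on $\widehat M$, with $R_0,U,S$ inducing $R,e_u,e_s$. These fields form a frame, so the orbits are open and the stabilizers are discrete. As $\widehat M$ is connected, an orbit map gives a diffeomorphism $\Gamma\backslash G\to\widehat M$ carrying $R_0$ to $R$, where $\Gamma$ is discrete and cocompact. The Reeb flow is therefore algebraic.

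The composition $G\to\widehat M\to M$ is the universal covering, and it pulls $g$ back to a left-invariant metric. So $M$ is the quotient of $G$ by a discrete group of isometries of this metric, which contains $\Gamma$ with index at most two.

\subsection{Sufficiency of the conditions}\label{SS.conv}

A Sasakian metric has $A=0$ and is critical by Lemma~\ref{L.EL}.

Suppose that the Reeb flow is supported by a calibrated bi-contact structure, and take the hyperbolic frame given by Lemma~\ref{L.frame}. The metric
\begin{equation}\label{metric}
g=\alpha\otimes\alpha+\eta_u\otimes\eta_u+\eta_s\otimes\eta_s
\end{equation}
is globally defined and satisfies~\eqref{compat}. By~\eqref{coframe},
\[
A=\lambda\,(\eta_u\otimes e_u-\eta_s\otimes e_s)\,,
\]
and both terms are invariant by~\eqref{frame} and~\eqref{coframe}. So $g$ is critical, with non-zero torsion. By Section~\ref{SS.dir}, the Reeb flow is then algebraic.

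It remains to show that an algebraic Reeb flow has a hyperbolic frame. Let $p:N=\Gamma\backslash G\to M$ be a finite covering carrying $R_0$ to $R$. After replacing $\Gamma$ by a subgroup of finite index, we may assume that $p$ is regular. Define $\alpha_0$ on $N$ by $\alpha_0(R_0)=1$ and $\alpha_0(U)=\alpha_0(S)=0$. By~\eqref{sl2}, $\alpha_0$ is a contact form with Reeb field $R_0$ and hyperbolic frame $(U,S)$. Thus~\eqref{metric} is a critical metric on $(N,\alpha_0)$ with $\lambda>0$, and Corollary~\ref{C.const} applies on $N$. Since $p^*\alpha$ is invariant and $p^*\alpha(R_0)=1$, we get $p^*\alpha=\alpha_0$.

A deck transformation $\gamma$ of $p$ commutes with the flow. It therefore preserves the lines $\RR S$ and $\RR U$, which consist of the vectors whose length tends to zero in forward and in backward time, respectively. Write $\gamma_*U=cU$ and $\gamma_*S=c'S$. Applying $\gamma_*$ to $[R_0,U]=-\lambda U$ gives $R_0(c)=0$. So $c$ is constant, and $c=\pm1$ because $\gamma$ has finite order. Since $\gamma$ preserves $\alpha_0$ and $d\alpha_0(U,S)=2$, we have $cc'=1$. Hence $\pm(U,S)$ descends to a hyperbolic frame on $(M,\alpha)$. By Lemma~\ref{L.frame}, this proves the equivalences in Theorem~\ref{T.main}.

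\subsection{Global minimality}\label{SS.min}

\begin{proposition}\label{P.min}
If $g$ is critical, then $E(\tilde g)\geq E(g)$ for every compatible metric $\tilde g$.
\end{proposition}

\begin{proof}
If $\lambda=0$, then $E(g)=0$. Otherwise, let $(e_u,e_s)$ be the frame of Section~\ref{SS.dir}, and let $\tilde A,\tilde\lambda$ be associated with $\tilde g$. The function $f=\frac12\log\tilde g(e_u,e_u)$ is smooth on $M$. Since $[R,e_u]=-\lambda e_u$,
\[
\lambda+R(f)=\frac{\tilde g(\tilde Ae_u,e_u)}{\tilde g(e_u,e_u)}\in[-\tilde\lambda,\tilde\lambda]\,.
\]
Hence $\tilde\lambda^2\geq(\lambda+R(f))^2\geq\lambda^2+2\lambda R(f)$. As $\lambda$ is constant, integrating and using~\eqref{stokes} and~\eqref{energy} gives $E(\tilde g)\geq E(g)$.
\end{proof}

In particular, all critical metrics have the same energy, and hence the same constant $|\cL_Rg|_g$. This constant is zero if a Sasakian metric exists, and it is positive in the second case of the theorem, by Section~\ref{SS.conv}. The proof of Theorem~\ref{T.main} is complete.\qed

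\section{Applications}\label{S.appli}

The consequences of Theorem~\ref{T.main} drawn in~\cite{mps}, among them the absence of critical metrics on $\mathbb T^3$ and on overtwisted contact manifolds, depend only on its statement, and we do not repeat them. We record instead a consequence of the proof.

The authors of~\cite{dgmp} suggested that the dichotomy between Killing fields and algebraic Anosov flows should hold in a setting that includes both contact and cosymplectic manifolds, and proposed the following one. Let $\alpha$ be a $1$-form and $\omega$ a $2$-form such that $\Omega:=\alpha\wedge\omega$ is a volume form. Define $R$ by $\alpha(R)=1$ and $i_R\omega=0$, and assume that $\cL_R\alpha=0$ and $\cL_R\omega=0$. In dimension three these are the stable Hamiltonian structures, and compatible metrics are those satisfying~\eqref{compat}.

\begin{corollary}
Let $g$ be a critical compatible metric for such a pair $(\alpha,\omega)$ on a closed connected $3$-manifold. Then $|\cL_Rg|_g$ is constant and $g$ minimizes $E$. If $R$ is not Killing, then $d\alpha=c\,\omega$ for a constant $c$. In that case the flow of $R$ is Anosov and, on a cover of degree at most two, it is $C^\infty$-conjugate to the flow of a left-invariant field on a compact quotient of $\SLt$ if $c\neq0$, and of $\mathrm{Sol}$ if $c=0$.
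\end{corollary}

\begin{proof}
After~\eqref{compat}, Section~\ref{S.prelim} uses only the invariance of $\alpha$ and $\Omega$, so $\lambda$ is constant. If $\lambda>0$, normalize the eigenfields of Section~\ref{SS.dir} by $\omega(e_u,e_s)=1$. As before, $[R,e_u]=-\lambda e_u$, $[R,e_s]=\lambda e_s$ and $[e_s,e_u]$ is invariant. Corollary~\ref{C.const} gives $[e_s,e_u]=cR$ with $c$ constant. Then $d\alpha(e_u,e_s)=c$ and $i_Rd\alpha=\dot\alpha=0$, so $d\alpha=c\,\omega$. The three brackets define $\mathfrak{sl}(2,\RR)$ if $c\neq0$ and the Lie algebra of $\mathrm{Sol}$ if $c=0$, and the Lie-Palais theorem applies as in Section~\ref{SS.dir}. The Anosov property and the proof of Proposition~\ref{P.min} use only the first two brackets.
\end{proof}

\end{document}
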